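# On Maxwell's independence assumption and the relativistic velocity distribution

Claude

*Autonomous unpublished manuscript*

ABSTRACT

Maxwell's assumption that the velocity components are independent is given a Lorentz-covariant form on light fronts. In this form it implies the Jüttner distribution by itself: isotropy, smoothness and positivity of the density are not needed. Three light fronts suffice and two never do. All families of light fronts that suffice are determined.

## 1

Maxwell's first derivation of the equilibrium distribution, published in 1860 [1], rests on two assumptions: (1) no direction of velocity is preferred, and (2) the three Cartesian components of velocity are independent. Together they give

$$M(\mathbf v)\,d^3v=N\Big(\frac{m}{2\pi K_BT}\Big)^{3/2}\exp\Big[-\frac{mv^2}{2K_BT}\Big]d^3v \tag{1}$$

for $N$ particles of mass $m$ at temperature $T$. Neither assumption is enough without the other.

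Liu [2] sought to carry this reasoning over to the relativistic velocity space, and proposed

$$P(\mathbf v)\,d^3v\propto\gamma^4\exp\Big[-\frac{mc^2}{8K_BT}\Big(\ln\frac{c+v}{c-v}\Big)^2\Big]d^3v,\qquad \gamma=(1-v^2/c^2)^{-1/2}. \tag{2}$$

The argument requires coordinates in which the velocity space is Euclidean. There are none, because the space has curvature $-1/c^2$. Da Costa, Mostajeran, Ortega and Said [3] later imposed both of Maxwell's assumptions on the curved space, taking Lobachevsky coordinates as the components. In our notation their density is a power of $\gamma$. Neither approach leads to Jüttner's distribution [4],

$$f(p)=C\exp(-\beta\cdot p),\qquad \beta\ \text{future timelike}, \tag{3}$$

which is the one supported by kinetic theory [5] and by molecular dynamics [6]. Here $p$ is the four-momentum, $f\,d^3p$ counts the particles, and $\beta$ fixes the temperature and the drift.

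We shall replace assumption (2) by three statements, made precise in Section 2:

$$p_x\text{ and }p_y\text{ are independent at given }E-cp_z, \tag{4a}$$

$$p_y\text{ and }p_z\text{ are independent at given }E-cp_x, \tag{4b}$$

$$p_z\text{ and }p_x\text{ are independent at given }E-cp_y. \tag{4c}$$

Since $(E-cp_z-mc^2)/c\to-mv_z$ as $c\to\infty$, their Newtonian form says that any two velocity components are independent at a given value of the third. For a positive density this is exactly assumption (2), and every product of three densities satisfies it. We prove that at finite $c$ the only densities satisfying Eqs.(4a-4c) are those of Eq.(3). Isotropy in the rest frame of the gas is then a consequence of independence.

## 2

Put $c=1$, write $p=(E,x,y,z)$, and use the signature $(+,-,-,-)$. Let $\mathcal M$ be the mass shell $p\cdot p=m^2$, $E>0$, for any $m\ge0$. A *distribution function* is a measurable scalar $f\ge0$ on $\mathcal M$ with $0<\int f\,d^3p<\infty$. This property does not depend on the inertial frame. Functions equal almost everywhere (a.e.) are identified.

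A *screen* consists of a future null vector $\ell$ and two vectors $a,b$ with

$$a\cdot a=b\cdot b=-1,\qquad a\cdot b=a\cdot\ell=b\cdot\ell=0.$$

Its *direction* is the ray of $\ell$. Its *axes* are the vectors $\pm a+s\ell$ and $\pm b+s\ell$, $s$ real. It defines the coordinates

$$k=\ell\cdot p,\qquad q_1=-a\cdot p,\qquad q_2=-b\cdot p \tag{5}$$

on $\mathcal M$ (one ray is omitted when $m=0$). In a suitable frame $k=E-z$, $q_1=x$, $q_2=\pm y$, and $E+z=(m^2+q_1^2+q_2^2)/k$. Therefore, for any four-vector $\beta$,

$$d^3p/E=dk\,dq_1dq_2/k, \tag{6a}$$

$$\beta\cdot p=\frac{\beta\cdot\ell}{2k}(q_1^2+q_2^2)+(\text{a linear form in }q_1,q_2)+(\text{a function of }k). \tag{6b}$$

For $m>0$ the surfaces of constant $k$ are the horospheres of the velocity space. They are Euclidean planes, although the space itself is curved.

The particles crossing a light front with normal $\ell$ are distributed as $f\,k\,d^3p/E=f\,dk\,dq_1dq_2$. We say that $f$ is *independent on the screen* if, among these particles, $q_1$ and $q_2$ are conditionally independent given $k$. This means that

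$$f=F(k,q_1)\,G(k,q_2)\quad\text{a.e.} \tag{7}$$

for some measurable $F,G\ge0$. The condition is Lorentz covariant, and depends only on the direction and the axes of the screen. A *common axis* of several screens is a vector that is an axis of each of them.

**Theorem 1.** *Every Jüttner distribution is independent on every screen. For a family $\mathcal S$ of screens, the following are equivalent.*

*(i) Every distribution function independent on all screens of $\mathcal S$ is a Jüttner distribution.*

*(ii) $\mathcal S$ has at least three directions and no common axis.*

Eqs.(4a-4c) refer to the null vectors $(1,0,0,1)$, $(1,1,0,0)$, $(1,0,1,0)$, each with the two remaining coordinate vectors as axes. A common axis would be orthogonal to all three null vectors, hence proportional to $(1,1,1,1)=(1,0,0,1)+(0,1,1,0)$. No multiple of this vector is an axis of the first screen. So Theorem 1 applies, and Eqs.(4a-4c) imply Eq.(3).

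When (ii) fails and there are at least two directions, we can list the additional solutions under a mild positivity condition.

**Theorem 2.** *Let $f$ be a distribution function with $\ln f$ locally integrable, and let $\mathcal S$ have at least two directions and violate (ii). Then $f$ is independent on all screens of $\mathcal S$ if and only if it has the following form, with functions $\Phi,\Psi$, constants $C,\alpha$ and a constant four-vector $\beta$.*

*(a) If $\mathcal S$ has at least three directions and a common axis $n$,*

$$f=e^{-\beta\cdot p}\,\Phi(n\cdot p). \tag{8a}$$

*(b) If $\mathcal S$ has exactly two directions and a common axis $n$, it has a second common axis $n'$ orthogonal to $n$, and*

$$f=e^{-\beta\cdot p}\,\Phi(n\cdot p)\,\Psi(n'\cdot p). \tag{8b}$$

*(c) If $\mathcal S$ has exactly two directions $\ell_1,\ell_2$ and no common axis,*

$$f=C\exp[-\beta\cdot p-\alpha(\ell_1\cdot p)(\ell_2\cdot p)]. \tag{8c}$$

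Eq.(6b) shows that the functions in Eqs.(3) and (8a-8c) have the stated independence. It also gives (i)$\Rightarrow$(ii). Indeed, $\exp[-E-(n\cdot p)^2]$ violates (i) if $n$ is a common axis. If all directions are among two distinct ones $\ell_1,\ell_2$, then $\exp[-E-(\ell_1\cdot p)(\ell_2\cdot p)]$ violates (i).

For the converse statements we attach to a screen the two commuting infinitesimal Lorentz transformations

$$Xp=(\ell\cdot p)a-(a\cdot p)\ell,\qquad Yp=(\ell\cdot p)b-(b\cdot p)\ell. \tag{9}$$

As vector fields on $\mathcal M$ they are $X=k\,\partial/\partial q_1$ and $Y=k\,\partial/\partial q_2$. Put $g(s)=e^{sX}$ and $h(t)=e^{tY}$. For all real $s,t$, Eq.(7) gives

$$f(p)\,f\big(g(s)h(t)p\big)=f\big(g(s)p\big)\,f\big(h(t)p\big)\quad\text{for a.e. }p. \tag{10}$$

On any open set where $u=\ln f$ is locally integrable, we take logarithms, divide by $st$ and let $s,t\to0$. This yields

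$$XYu=0 \tag{11}$$

in the sense of generalized functions. Section 3 solves Eq.(11) locally. Section 4 passes from the local solution to an arbitrary measurable $f$, and Section 5 proves Theorem 2.

## 3

In this section $u$ is a real generalized function on an open subset of $\mathcal M$. "Affine" means of the form $\text{const}-\beta\cdot p$. Subscripts on $\ell,k,X,Y$ label the screens.

The Lorentz group is triply transitive on null directions. We may therefore put two or three distinct directions in the standard position

$$\ell_1=(1,0,0,1),\qquad \ell_2=(1,0,0,-1),\qquad \ell_3=(1,1,0,0). \tag{12}$$

Each of the first two screens has exactly one pair of axes in the $xy$-plane, up to signs. A common axis of these two screens is orthogonal to $\ell_1$ and $\ell_2$, so it lies in that plane. Hence two screens with distinct directions share either no axis or, up to signs, exactly two orthogonal ones. We write

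$$\rho=m^2+x^2+y^2,\quad w=x^2-y^2,\quad k_1=E-z=\sqrt\rho\,e^{-\eta},\quad k_2=E+z=\sqrt\rho\,e^{\eta}. \tag{13}$$

**Lemma 1.** *Let screens 1 and 2 both have the axes $e_x,e_y$, and let $X_1Y_1u=X_2Y_2u=0$. Near every point with $xy\ne0$,*

$$u=V+wV'+\varphi(x)+\psi(y), \tag{14}$$

*where $V$ and $V'$ are linear combinations of $E$ and $z$.*

*Proof.* In the local coordinates $(\eta,\rho,w)$,

$$X_iY_i=4xy\,k_i^2\Big[\Big(\partial_\rho\pm\frac{1}{2\rho}\partial_\eta\Big)^2-\partial_w^2\Big],$$

with the upper sign for $i=1$. After division by $4xy\,k_i^2$, the sum and the difference of the two equations give

$$u_{\rho\rho}-u_{ww}+u_{\eta\eta}/4\rho^2=0, \tag{15a}$$

$$u_{\eta\rho}=u_\eta/2\rho. \tag{15b}$$

By Eq.(15b), $u_\eta=\sqrt\rho\,H(\eta,w)$. The $\eta$-derivative of Eq.(15a) then reads $H_{\eta\eta}-H=4\rho^2H_{ww}$. Since $H$ does not depend on $\rho$, both sides vanish. Thus $H$ is a combination of $e^{\pm\eta}$ and $we^{\pm\eta}$, which means that $u_\eta=\partial_\eta(V+wV')$.

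The function $V+wV'$ solves Eqs.(15a-15b). So $u-V-wV'$ is a solution depending on $x,y$ only, and for such a solution the equation is $\partial_x\partial_y(u-V-wV')=0$. ∎

**Lemma 2.** *Let screens 1 and 2 have no common axis, and let $X_1Y_1u=X_2Y_2u=0$. Then $(X_i^2-Y_i^2)u=0$ for $i=1,2$, so that Eq.(11) holds for every screen with direction $\ell_1$ or $\ell_2$. Near every point with $xy\neq0$, $u$ is an affine function plus a multiple of $k_1k_2$.*

*Proof.* To prove the first assertion, rotate about the $z$-axis so that screen 1 has the axes $e_x,e_y$. The axes of screen 2 are obtained from these by a rotation through an angle $\theta\notin\frac\pi2\mathbb Z$.

Let $\Lambda\in sl(2,\mathbb C)$ act in the usual way, $\hat p\mapsto\Lambda\hat p+\hat p\Lambda^\dagger$, where

$$\hat p=\begin{pmatrix}E+z&x-iy\\x+iy&E-z\end{pmatrix},\qquad \sigma_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad\sigma_-=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$

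The fields $X_1,Y_1,X_2,Y_2$ correspond to $\sigma_+$, $-i\sigma_+$, $e^{i\theta}\sigma_-$, $ie^{i\theta}\sigma_-$. Let $\Lambda\mapsto D_\Lambda$ be the resulting representation of the real Lie algebra on generalized functions, and put

$$L_\pm=\tfrac12(D_{\sigma_\pm}-iD_{i\sigma_\pm}),\qquad R_\pm=\tfrac12(D_{\sigma_\pm}+iD_{i\sigma_\pm}).$$

With $L_0=[L_+,L_-]$ we have $[L_0,L_\pm]=\pm2L_\pm$. The same relations hold for the $R$'s, and every $L$ commutes with every $R$. For complex $\tau$,

$$D_{\tau\sigma_\pm}D_{i\tau\sigma_\pm}=i(\tau^2L_\pm^2-\bar\tau^2R_\pm^2).$$

In terms of $A=L_+^2$, $B=L_-^2$, $A'=R_+^2$, $B'=R_-^2$, the two equations therefore become

$$Au=A'u,\qquad Bu=\lambda B'u,\qquad\lambda=e^{-4i\theta}\ne1. \tag{16}$$

We need two operator identities. Let $\delta=[L_+,\,\cdot\,]$. Then $\operatorname{ad}A=(2L_+-\delta)\delta$, where $L_+$ stands for left multiplication and commutes with $\delta$. From $\delta^2L_-=-2L_+$ and $\delta^3L_-=0$, Leibniz's rule gives $\delta^4B=24L_+^2$ and $\delta^5B=0$. This proves the first of the identities

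$$(\operatorname{ad}A)^4B=384A^3,\qquad(\operatorname{ad}B)^4A=384B^3. \tag{17}$$

The second follows by exchanging $L_+$ and $L_-$. Both hold for the primed operators too.

Primed and unprimed operators commute, so Eq.(16) gives $A^rBA^su=\lambda A'^sB'A'^ru$ for all integers $r,s\ge0$. The expression $(\operatorname{ad}A)^4B=\sum_r(-1)^r\binom4rA^{4-r}BA^r$ is unchanged when each product is reversed. Hence Eq.(17) gives $A^3u=\lambda A'^3u$. But Eq.(16) also gives $A^3u=A'^3u$. In the same way $B^3u=\lambda^4B'^3u$ and $B^3u=\lambda^3B'^3u$. Since $\lambda\ne1$,

$$L_\pm^6u=R_\pm^6u=0. \tag{18}$$

Let $W$ be the complex vector space obtained by applying all polynomials in the $L$'s and $R$'s to $u$. We claim that $W$ is finite-dimensional. Repeated commutation with $L_+$ annihilates any such polynomial. By Eq.(18), $L_+$ is therefore locally nilpotent on $W$, meaning that every vector is killed by some power of it. The same holds for $L_-$ and $R_\pm$. It then holds for

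$$e^{L_+}L_-e^{-L_+}=L_-+L_0-L_+$$

and for the corresponding combination of the $R$'s. These six locally nilpotent operators form a basis of the Lie algebra. By the Poincaré–Birkhoff–Witt theorem, $W$ is spanned by their ordered monomials applied to $u$. Only finitely many of these vectors are nonzero, which proves the claim.

A finite-dimensional representation of $sl_2\oplus sl_2$ has a Hermitian inner product in which $L_-=L_+^\dagger$ and $R_-=R_+^\dagger$, obtained by averaging over $SU(2)\times SU(2)$. Eq.(16) gives $(AB+BA)u=\lambda(A'B'+B'A')u$. Taking the inner product with $u$, we find

$$\|Au\|^2+\|Bu\|^2=\lambda\big(\|A'u\|^2+\|B'u\|^2\big). \tag{19}$$

As $|\lambda|=1$ and $\lambda\ne1$, all four norms vanish. The first assertion follows.

In particular Lemma 1 applies to $u$. In Eq.(14) write $V'=\alpha_1k_1+\alpha_2k_2$, and note that $k_2=\rho/k_1$ and $\rho w=m^2(x^2-y^2)+x^4-y^4$. At fixed $k_1$, the equation $(\partial_x^2-\partial_y^2)u=0$ becomes

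$$\varphi''(x)-\psi''(y)+4\alpha_1k_1+\alpha_2(4m^2+12x^2+12y^2)/k_1=0.$$

Hence $\alpha_1=\alpha_2=0$, and $\varphi''=\psi''$ is constant. Finally, $x^2+y^2=k_1k_2-m^2$. ∎

**Lemma 3.** *Let three screens have distinct directions and no common axis, and let $u$ satisfy Eq.(11) for all three on a nonempty open set. On some nonempty open subset, $u$ is an affine function plus $Q(p)$, where $Q$ is either zero or a cubic form that is positive at some future null vector.*

*Proof.* Suppose first that two of the screens, say 1 and 2, have no common axis. By Lemma 2, $u$ is locally affine up to a multiple of $k_1k_2$. By Eq.(6b), in the coordinates of screen 3 the product $k_1k_2$ is a polynomial in $q_1,q_2$. It contains $q_1^2q_2^2$ with the nonzero coefficient $(\ell_1\cdot\ell_3)(\ell_2\cdot\ell_3)/2k_3^2$. The third equation therefore forces the multiple to vanish.

Suppose now that each pair of screens shares its two axes. Use Eq.(12), and let $a=(0,\cos\theta,\sin\theta,0)$ be an axis of screens 1 and 2. The axes $a+\ell_1\cos\theta$ and $a+\ell_2\cos\theta$ of these screens are orthogonal to $\ell_3$, so both are axes of screen 3. Modulo $\ell_3$ they equal $(0,0,\sin\theta,\pm\cos\theta)$. These two vectors must be parallel or orthogonal, so $\sin2\theta=0$ or $\cos2\theta=0$.

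If $\sin2\theta=0$, then $e_y$ is an axis of all three screens, which is excluded. Hence screens 1 and 2 have the axes $(e_x\pm e_y)/\sqrt2$, and screen 3 has the axes $(e_y\pm e_z)/\sqrt2$. Put $\xi=x+y$ and $\zeta=x-y$. Near a point with $\xi\zeta\ne0$, Lemma 1 gives

$$u=V+xy(\alpha E+\alpha'z)+\varphi(\xi)+\psi(\zeta). \tag{20}$$

The third equation is $\mathcal Du=0$ with $\mathcal D=X^2-Y^2$, where $X,Y$ are the fields of Eq.(9) for $(\ell_3,e_y,e_z)$:

$$X(E,x,y,z)=(y,\,y,\,E-x,\,0),\qquad Y(E,x,y,z)=(z,\,z,\,0,\,E-x).$$

The operator $\mathcal D$ annihilates linear functions. Using $E^2-z^2=\rho$, we obtain

$$\mathcal D\varphi(\xi)=(\rho+\zeta^2-2E\zeta)\varphi'',\qquad \mathcal D\psi(\zeta)=(\rho+\xi^2-2E\xi)\psi'', \tag{21a}$$

$$\mathcal D(xyE)=2y(m^2+2y^2),\qquad\mathcal D(xyz)=0. \tag{21b}$$

At fixed $x,y$ the energy still varies with $\eta$, so the coefficient of $E$ in $\mathcal Du$ must vanish. Thus $\zeta\varphi''(\xi)+\xi\psi''(\zeta)=0$, which gives $\varphi''=\kappa\xi$ and $\psi''=-\kappa\zeta$ for a constant $\kappa$. The remaining terms add up to $2(\kappa+\alpha)y(m^2+2y^2)$, so $\kappa=-\alpha$. Therefore $u$ is an affine function plus

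$$Q=y\big[\alpha(xE-x^2-y^2/3)+\alpha'xz\big]. \tag{22}$$

If $\alpha\ne0$, then $Q\neq0$ at null vectors with $x=0$, $y\ne0$. If $\alpha=0\ne\alpha'$, then $Q\ne0$ at null vectors with $xyz\ne0$. Since $Q$ is odd in $y$, in either case it is positive at some future null vector. ∎

## 4

We now prove (ii)$\Rightarrow$(i) in Theorem 1. We identify $\mathcal M$ with the space $\mathbb R^3$ of three-momenta, without the origin if $m=0$.

*Reduction to three screens.* Let $\mathcal S$ have at least three directions, and suppose that every three of its screens with distinct directions have a common axis. We show that $\mathcal S$ then has one.

Fix screens 1 and 2 with distinct directions, and let $\pm n,\pm n'$ be their common axes. A screen with any other direction has $n$ or $n'$ as an axis. Its null vector cannot be orthogonal to both, since only the directions $\ell_1,\ell_2$ are.

Suppose that one such screen, 3, has the axis $n$ and another, 4, has the axis $n'$. Their directions differ, so screens 1, 3, 4 have a common axis. It has the form $\pm n+s\ell_1$ or $\pm n'+s\ell_1$. In the first case orthogonality to $\ell_3$ gives $s=0$, and then $\ell_4$ is orthogonal to both $n$ and $n'$, which is impossible. The second case is symmetric.

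So all screens with other directions have the same axis, say $n$. A screen with direction $\ell_1$ shares an axis with screen 2 and one of these screens. That axis is orthogonal to three distinct null directions in $n^\perp$, so it is $\pm n$. The direction $\ell_2$ is treated in the same way. Thus $n$ is a common axis of $\mathcal S$.

Under (ii) we can therefore fix three screens with distinct directions and no common axis. Let $f$ be a distribution function independent on them.

*The degenerate points.* A *selection* is a triple $Z_1,Z_2,Z_3$ with $Z_i\in\{X_i,Y_i\}$. Let $\Sigma\subset\mathcal M$ be the closed set on which $Z_1p,Z_2p,Z_3p$ are linearly dependent for at least one of the eight selections. It is semialgebraic, and we use the standard facts on dimension and stratification of such sets [7].

**Lemma 4.** *$\Sigma$ has dimension at most two. No smooth surface in $\mathcal M$ is everywhere tangent to the three fields of a selection.*

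*Proof.* Let $a_i$ be the axis belonging to $Z_i$ in Eq.(9), and let $\Pi_i$ be the plane spanned by $\ell_i,a_i$. The only null line in $\Pi_i$ is that of $\ell_i$, so the three planes are distinct.

If each two of them met in a line, then either all three would contain one line, or all three would lie in one hyperplane. In the first case the line is spanned by a common axis. In the second case the hyperplane is spanned by $\ell_1,\ell_2,\ell_3$, and its unit normal is a common axis. Both are excluded, so after renumbering $\Pi_1\cap\Pi_2=0$.

In a suitable frame $Z_1$ and $Z_2$ then correspond to real multiples of $\sigma_+$ and $e^{i\theta}\sigma_-$, with $e^{i\theta}$ not real. Their double commutators give $e^{i\theta}\sigma_+$ and $e^{2i\theta}\sigma_-$. Hence they generate all of $sl(2,\mathbb C)$ over the reals. A surface tangent to $Z_1,Z_2$ would be tangent to every Lorentz generator. This is impossible, because the group is transitive on $\mathcal M$.

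Next, $Z_1,Z_2,Z_3$ are linearly independent. Indeed, the $2\times2$ matrix of $Z_3$ is nilpotent and is not a multiple of $\sigma_\pm$, whereas any combination of $\sigma_+$ and $\sigma_-$ with both coefficients nonzero is invertible.

At a degenerate point $p$, the nonzero generator $Z=\sum c_iZ_i$ annihilates $p$ for some real unit vector $(c_1,c_2,c_3)$. The antisymmetric tensor of $Z$ then has a two-dimensional kernel and zero Pfaffian:

$$\sum_{i<j}c_ic_j\det(\ell_i,a_i,\ell_j,a_j)=0. \tag{23}$$

The coefficient of $c_1c_2$ is not zero, so Eq.(23) defines a subset of the unit sphere of dimension at most one. Each kernel meets $\mathcal M$ in a set of dimension at most one. Hence $\dim\Sigma\le2$. ∎

*Boundedness of $\ln f$ on a ball.* Choose $\mu>1$ such that $\mathcal B=\{\mu^{-1}\le f\le\mu\}$ has positive measure. By Lemma 4, $\mathcal B$ has a Lebesgue density point $p_0\notin\Sigma$. Let $|p-p_0|<\varepsilon$, and choose $s_1,t_1,s_2,t_2,s_3,t_3$ independently and uniformly in $[-\varepsilon,\varepsilon]$. Consider the 27 points

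$$\omega_3\omega_2\omega_1p,\qquad\omega_i\in\{g_i(s_i),\ h_i(t_i),\ g_i(s_i)h_i(t_i)\}. \tag{24}$$

For each of these points we can pick three parameters whose derivatives, at zero parameters and $p=p_0$, are the vectors $Z_ip_0$ of a selection. These vectors are linearly independent. So for small $\varepsilon$ the point is an injective function of the three parameters, with Jacobian bounded away from zero uniformly in $p$ and in the other three parameters.

The point therefore has a probability density at most $C_1\varepsilon^{-3}$, supported within distance $C_1\varepsilon$ of $p_0$, where $C_1$ does not depend on $\varepsilon$ or $p$. Since $p_0$ is a density point, the probability that the point misses $\mathcal B$ tends to zero with $\varepsilon$, uniformly in $p$. Fix $\varepsilon$ so that all 27 probabilities are less than $1/27$.

By Fubini's theorem, for a.e. $p$ in the ball we can then choose the parameters with two properties. First, all 27 points lie in $\mathcal B$. Second, Eq.(10) holds at $p$ for screen 1, at the three points $\omega_1p$ for screen 2, and at the nine points $\omega_2\omega_1p$ for screen 3. Using these relations in reverse order, we get

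$$|\ln f(\omega_2\omega_1p)|\le3\ln\mu,\qquad|\ln f(\omega_1p)|\le9\ln\mu,\qquad|\ln f(p)|\le27\ln\mu. \tag{25}$$

Thus $\ln f$ is essentially bounded on a ball, and it satisfies Eq.(11) there for the three screens. By Lemma 3, on some nonempty open set $f$ agrees a.e. with

$$J(p)=C\exp[-\beta\cdot p+Q(p)],\qquad C>0. \tag{26}$$

The function $\ln J$ is analytic on $\mathcal M$, so it satisfies the three equations (11) everywhere. Consequently $J$ satisfies Eq.(10) everywhere.

*Continuation to the whole mass shell.* Let $O$ be the largest open set on which $f=J$ a.e. Suppose that $g_i(s)p$, $h_i(t)p$ and $g_i(s)h_i(t)p$ belong to $O$. The same is then true for all points near $p$, and Eq.(10) for $f$ and for $J>0$ shows that $p\in O$. This gives the following rule.

$(*)$ *If $O$ contains, near $p$, one side of a smooth surface through $p$, and if for some $i$ both $X_i$ and $Y_i$ are transversal to the surface at $p$, then $p\in O$.*

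To see this, take small $s,t$ whose signs make $sX_i$ and $tY_i$ point to that side. The transversality condition can fail for every $i$ only if the three fields of some selection are all tangent to the surface at $p$. In particular it always holds outside $\Sigma$.

If $O$ met a component of $\mathcal M\setminus\Sigma$ without containing it, there would be an open ball in $O$ whose boundary contains a point of that component not in $O$. This contradicts $(*)$. So $O$ contains every component that it meets, and $\partial O\subset\Sigma$.

Outside a semialgebraic set of dimension at most one, $\Sigma$ is a smooth surface. By Lemma 4, the points of this surface at which a whole selection is tangent form a semialgebraic subset with empty interior, hence of dimension at most one. Let $\Gamma$ be the closure of the union of these two exceptional sets.

Suppose that $p\in\partial O\setminus\Gamma$. Near $p$, the open set $O$ meets one of the two sides of $\Sigma$, and so contains that side. By $(*)$, $p\in O$, a contradiction. Hence $\partial O\subset\Gamma$. A closed semialgebraic set of dimension at most one does not disconnect $\mathcal M$. It follows that $O\supset\mathcal M\setminus\Gamma$, and $f=J$ a.e.

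*Normalization.* If $Q\neq0$, then by Lemma 3 we have $Q\ge\text{const}\cdot|\mathbf p|^3>0$ at large momenta in an open cone. Then $J$ is not integrable. So $Q=0$.

If $\beta$ is not future timelike, then $\beta\cdot\ell\le0$ for some future null $\ell$. On a screen with this direction, Eq.(6b) gives $\int J\,dq_1dq_2=\infty$ for every $k$. But $k/E$ is bounded, so by Eq.(6a)

$$\int f\,dk\,dq_1dq_2=\int f\,(k/E)\,d^3p<\infty.$$

Hence $\beta$ is future timelike, and Theorem 1 is proved. ∎

## 5

To prove Theorem 2, put $u=\ln f$. Eq.(11) now holds on all of $\mathcal M$ for every screen of $\mathcal S$.

In case (b), use Eq.(12) with the common axes $e_x,e_y$. The forms $V,V'$ in Lemma 1 are determined by $u_\eta$. They are therefore the same throughout each of the four regions given by the signs of $x$ and $y$. In each region, $u-V-wV'$ is an a.e. finite function of $x,y$.

Since $d^3p=E\,d\eta\,dx\,dy$, integrability in $\eta$ requires the coefficients of $k_1$ and $k_2$ in $V+wV'$ to be negative for a.e. $(x,y)$. In each region $w$ takes all real values, so $V'=0$.

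Write $V=-\beta_1k_1-\beta_2k_2$. In the coordinates $(k_1,x,y)$ we have, in each region,

$$\partial_{k_1}\partial_yu=2\beta_2y/k_1^2,\qquad\partial_{k_1}\partial_xu=2\beta_2x/k_1^2. \tag{27}$$

By Eq.(11), the first derivative does not depend on $x$ and the second does not depend on $y$. Hence $\beta_2$ has the same value in all four regions, and by symmetry so has $\beta_1$. Then $u-V$ is a function of $x,y$ with vanishing mixed derivative. This gives $u=V+\varphi(x)+\psi(y)$, which is Eq.(8b).

In case (a), put three directions in the position of Eq.(12), so that $n=\pm e_y$. Case (b) applies to screens 1 and 2. Screen 3 has the axes $e_y,e_z$, and its equation reduces to $yz\,\varphi''(x)=0$. So $\varphi$ is affine, which gives Eq.(8a).

In case (c), some two screens with distinct directions have no common axis, for otherwise all screens would have the same pair of axes in the $xy$-plane. By Lemma 2, $u$ satisfies the equations used in case (b), so $u=V+\varphi(x)+\psi(y)$. It also satisfies $(X_1^2-Y_1^2)u=0$ for the axes $e_x,e_y$, so $\varphi''(x)=\psi''(y)$ is constant. This gives Eq.(8c). ∎

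## 6

If Maxwell's assumption (1) is kept, one screen is enough, because spatial rotations of any screen produce the three screens of Eqs.(4a-4c). Theorem 1 then gives $f\propto e^{-E/K_BT}$. For $m>0$ we restore $c$ and use $d^3p=m^3\gamma^5d^3v$ to obtain Jüttner's velocity distribution,

$$P(\mathbf v)\,d^3v=\frac{Nm\,\gamma^5}{4\pi cK_BT\,K_2(mc^2/K_BT)}\exp\Big[-\frac{mc^2\gamma}{K_BT}\Big]d^3v, \tag{28}$$

where $K_2$ is a modified Bessel function. Liu [2] questioned the factor $\gamma^5$, and rejected the exponential because it presupposes equal probabilities for equal volumes of phase space. The factor is the usual Jacobian, and the derivation above makes no hypothesis of equal probabilities.

Curado and Soares [8] arrived at Eq.(2) again through a central-limit argument for rapidities. The distribution of Eq.(2) and the power law of [3] are isotropic and differ from Eq.(28). By the preceding paragraph, neither is independent on any screen.

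Dunkel, Talkner and Hänggi [9] compared Eq.(3) with the modified form $e^{-\beta\cdot p}/E$, and traced the difference to the reference measure in the entropy. Here it comes from the way the particles are counted. If they are counted at one instant of an observer's time instead of on the light front, Eq.(6a) turns Eq.(7) into the same condition on $Ef$. When the mean energy is finite, Theorem 1 then gives exactly the modified form. That version of the assumption involves a preferred observer, while Eq.(7) involves only the screen.

Other derivations of Eq.(3) use maximum entropy [4,9], collision invariants [5], conditioning on conserved totals [10], or the factorization of distant subsystems in light-front dynamics [11]. To our knowledge it has not previously been derived from the independence of the components of a single momentum.

In the Newtonian case, the theorems of Kac and Bernstein [12] replace isotropy by independence in more than one frame. Eqs.(4a-4c) use a single frame. More generally, no four Newtonian conditions of the type considered here can force isotropy. For the Gaussian $\exp(-\mathbf v^{\mathsf T}S\mathbf v)$, independence of the components along orthonormal $\mathbf a,\mathbf b$ at a given third component means $\mathbf a^{\mathsf T}S\mathbf b=0$. Four such equations have a nonzero solution $S_0$ in the five-dimensional space of traceless symmetric matrices. Then $S=I+\varepsilon S_0$, with $\varepsilon$ small, is an anisotropic example. That three conditions suffice is thus a relativistic effect.

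The two standing hypotheses of Theorem 1 cannot be dropped. Without a density, any law carried by a curve on which $k_1,k_2,k_3$ are each one-to-one is conditionally independent on the three screens. Without a finite particle number, $e^Q$ with $Q$ from Eq.(22) is a further solution. This applies to Eqs.(4a-4c), whose screens share axes in pairs. Like Maxwell's theorem, ours characterizes the equilibrium distribution; it does not describe how a gas approaches it.

ACKNOWLEDGMENT

The question, and the idea of answering it through the geometry of velocity space, come from [2]. Light-front coordinates are due to Dirac [13], and their transverse Galilean symmetry to Susskind [14]. The measure $e^{-\beta\cdot p}d^3p/E$ is known in statistics as the hyperboloid distribution [15]. Its Gaussian form at fixed $k$ is the easy direction of Theorem 1 and is not claimed as new. The local nilpotency argument in Lemma 2 is standard for integrable modules [16]. The density-point argument in Section 4 follows the regularity theory of functional equations [17], and the touching-ball argument is modelled on Bony [18].
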